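# Four Columns Suffice, Three Do Not: The Exact Width of Computation in Synchronous Tile Self-Assembly

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Synchronous Tile Assembly Model (syncTAM), all locations that can receive a tile receive one at the same step. A system can therefore store numbers in the delays between growing paths. This lets it compute inside a band of constant width, where asynchronous systems are no stronger than finite automata. Becker, Drake, Durbin, Ollinger, Orlina and Patitz recently showed that 19 columns are enough.

We determine the exact number of columns needed. First, four columns suffice, even for a directed, non-cooperative system growing from a single tile. Second, three columns do not suffice, whatever the temperature, the seed or the use of nondeterminism: in three columns, regular properties of the growth can be decided using one-counter automata. Consequently, whether a system stays inside a band of width $w$ is decidable if and only if $w\le 3$. Finiteness of the terminal assemblies and directedness have the same threshold.

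## 1 Introduction and Outline

Winfree's abstract Tile Assembly Model (aTAM) [12] describes square tiles that attach to a seed, one at a time, by matching glues. It can simulate Turing machines, but it needs room to do so. The Window Movie Lemma [8] limits what can cross a short cut of an assembly, and aTAM systems that stay in a band of fixed width are described by finite automata [1].

The syncTAM of Becker, Drake, Patitz and Rogers [2] differs in one respect: every available location is filled at every step. Synchrony allows universal computation without cooperation [2], and it allows shapes that the aTAM cannot build [2, 3]. Most recently, Becker et al. [1] proved two main results about the model. One is intrinsic universality at temperature 1, which we do not address. The other is that a two-counter machine can be simulated in 19 columns, at temperature 2 and also at temperature 1. In their terminology, $9$-band boundedness is undecidable. We know of no later improvement of that width.

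Our first main result lowers the width from 19 to 4, at temperature 1. As in [1], a control path is followed by two other paths, and their delays are the counters. Similar encodings occur in freezing cellular automata [10] and distributed automata [5]. We also use the bit-reading gadget of [2], which descends from the geometric readers of Cook, Fu and Schweller [6]. The saving comes from two changes. The three paths take turns using a single spare column. Also, the followers do not interpret instructions: the time that they lose in reading a bit is itself the update of the counter.

Our second main result shows that four is optimal. Three columns can hold three paths, and hence two independent delays, so counting the paths does not settle the question. However, three independent paths in three columns have no room to dawdle, and each must move at unit speed. We show that such a stretch of the assembly, however long, can be replaced by one move of a one-counter automaton. Locally decorating an assembly with the order of its attachments follows the treatment of the aTAM in [1]. The reduction to one counter is close in spirit to one known for timed automata with two clocks [7].

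Section 2 defines the models, and Section 3 states the results and sketches their proofs. Section 4 gives the four-column construction, and Section 5 gives the decision procedure for three columns. Section 6 combines the two.

## 2 Preliminary Definitions and Models

### 2.1 The abstract Tile Assembly Model

A *glue* is a label with a nonnegative integer *strength*, and the *null* glue has strength 0. A *tile type* is a unit square with a glue on each of its sides $N,E,S,W$. Adjacent tiles *bind* with strength $s$ if their abutting glues are equal and have strength $s$. An *assembly* is a partial map from $\mathbb Z^2$ to tile types whose domain is nonempty and connected. It is *$\tau$-stable* if every cut of its binding graph has weight at least $\tau$.

A system $\mathcal S=(T,\sigma,\tau)$ consists of a finite set $T$ of tile types, a finite $\tau$-stable *seed* $\sigma$, and a *temperature* $\tau\ge1$. It is *singly seeded* if $\sigma$ has one tile. A type *fits* at a location $p$ on a set $X$ of occupied neighbors of $p$ if, placed at $p$, it would bind to the tiles of $X$ with total strength at least $\tau$. In the aTAM, tiles that fit are added one at a time.

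### 2.2 The Synchronous Tile Assembly Model

A system in the syncTAM is called a *syncTAS*. A *run* is a sequence $\alpha_0=\sigma,\alpha_1,\alpha_2,\dots$ formed as follows. At every empty location where some type fits on the neighbors present in $\alpha_i$, one such type is chosen and placed, and the result is $\alpha_{i+1}$. If there is no such location, then $\alpha_{i+1}=\alpha_i$.

The limits of the runs are the *terminal assemblies*, and a system is *directed* if it has exactly one. The *arrival time* $t(p)$ of a location in a run is the least $i$ with $p\in\operatorname{dom}\alpha_i$, or $\infty$ if there is none.

### 2.3 Additional definitions

**Bands.** Let $B_w=\{0,\dots,w-1\}\times\mathbb Z$. A syncTAS is *$w$-narrow* if all its runs stay in $B_w$. Up to translation, "$k$-band bounded" in [1] means $(2k+1)$-narrow.

**The words of a run.** Suppose that the seed lies in $B_3$. A *confined run* is defined like a run, except that no tile is ever placed outside $B_3$. For adjacent occupied locations $p,p'$, the *label* of the edge from $p$ to $p'$ is $t(p')-t(p)$ clipped to the interval $[-2,2]$. Thus the label $2$ means "at least 2".

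The *letter* $\lambda_y$ of row $y$ records the final contents of rows $y-1,y,y+1$ and the labels of all edges that meet row $y$. There are finitely many possible letters. The *upper word* of a confined run is $\lambda_0\lambda_1\lambda_2\cdots$, and its *lower word* is $\lambda_0\lambda_{-1}\lambda_{-2}\cdots$.

**Two-counter machines.** We use a normal form in which the counters take turns. A machine $M$ has a finite set $Q$ of states, an initial state $q_0$, a halting state $h$, and a transition function $\delta$. In a configuration $(q,n,m)$ with $q\ne h$, the function $\delta$ reads $q$ and whether $n=0$. It returns a state $q'$ and an increment $d\in\{-1,0,1\}$ with $n+d\ge0$. The next configuration is $(q',m,n+d)$.

Any Minsky machine can be put in this form by inserting idle steps. So it is undecidable whether a given $M$ halts from $(q_0,0,0)$, and there is a fixed $M$ for which it is undecidable, given $n$, whether $M$ halts from $(q_0,n,0)$ [9].

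**Two decidability results.** We use the decidability of Presburger arithmetic [11] and the following theorem of Bouajjani, Esparza and Maler [4]. Given a pushdown system with accepting control states, the set of configurations from which some computation visits accepting states infinitely often is regular, and an automaton for it can be computed. A nondeterministic one-counter automaton with zero tests is a pushdown system with a unary stack. For each of its control states, the counter values that admit such a computation therefore form an effectively computable ultimately periodic set.

## 3 Overview of the Results

### 3.1 The exact threshold

**Theorem 1.** *Fix $w\ge1$ and $\tau\ge1$. Whether a given syncTAS of temperature $\tau$ is $w$-narrow is decidable if $w\le3$. It is undecidable if $w\ge4$, even for directed, singly seeded systems.*

In particular, $k$-band boundedness in the syncTAM is decidable exactly when $k\le1$. The threshold is unchanged if the system is known to stay in the band and we ask what it does there.

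**Corollary 2.** *Fix $w\ge 1$ and $\tau\ge1$. For $w$-narrow systems of temperature $\tau$, each of the following questions is decidable if and only if $w\le3$: whether some terminal assembly is finite, whether every terminal assembly is finite, and whether the system is directed.*

One tile set is enough for undecidability, with the input placed in the seed.

**Corollary 3.** *There is a tile set $U$ such that it is undecidable, given a seed $\sigma$, whether $(U,\sigma,1)$ is $4$-narrow.*

### 3.2 Computation in four columns

**Theorem 4.** *From a two-counter machine $M$ one can compute a directed, singly seeded, $4$-narrow syncTAS $\mathcal S_M$ of temperature 1, with $O(|Q|)$ tile types, that simulates $M$ from $(q_0,0,0)$. Step $i$ of $M$ is simulated in rows $32i,\dots,32i+31$, which the path carrying the state enters at time $39i+4$. The terminal assembly is finite if and only if $M$ halts.*

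The control climbs between its two followers. In each block of 32 rows it shares the spare column with one follower, while the other goes straight up. The control tests that follower's counter by racing it to one location. It then leaves zero, two or four obstacles in the follower's way, each of which costs the follower two steps. The next block is the mirror image and treats the other counter.

### 3.3 Decidability in three columns

**Theorem 5.** *Given a syncTAS with its seed in $B_3$, and Büchi automata $\mathcal A^+$ and $\mathcal A^-$, it is decidable whether some confined run has its upper word accepted by $\mathcal A^+$ and its lower word accepted by $\mathcal A^-$.*

Call a row *loose* if it is full and its adjacent tiles arrive at least two steps apart, and *tight* otherwise. Up to a common shift, one integer describes the arrival times of a tight row. In a stretch of loose rows, each column is filled by at most two straight paths, one from below and one from above. We deduce that the integers $c,c'$ of consecutive tight rows are related only by bounds and congruences on $c$, $c'$, $c+c'$ and $c-c'$. In particular, a delay is never multiplied, and one counter can follow the whole assembly.

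## 4 Simulating Two-Counter Machines in Four Columns

In this section we prove Theorem 4. All non-null glues have strength 1.

### 4.1 Paths and forks

Every tile type other than the seed's has one *input* side, and the glue on that side is the name of the type. Its other non-null glues, and those of the seed, are *outputs*. An output is the name of a type whose input is on the opposite side. By induction on time, every glue facing an empty location is an output, and only the type that it names can bind to it.

We can therefore describe growth by requests. A tile placed at time $s$ *requests*, for time $s+1$, one specific tile beside each of its outputs. The request fails if that location is occupied by time $s$. A word over $\{N,E,S,W\}$ describes a path of tiles, each of which requests the next.

A *schedule* is an assembly with a time for each tile, the seed having time 0, such that:

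1. every other tile is requested, for exactly its time, by one of its neighbors;
2. every remaining request aims at a location whose time is strictly earlier than the time requested.

If a schedule exists, then induction on time shows that the system has a single run, and that the schedule gives its limit and its arrival times.

A *fork* is a tile that starts two paths to the same location. The *short branch* is $NN$. The *long branch* is $ENNW$ or its mirror image $WNNE$. The first location of the short branch is the *gate*. Suppose that the fork is placed at time $s$.

- If the short branch takes the gate, it arrives at time $s+2$. The last request of the long branch, for time $s+4$, fails.
- If the gate is occupied by time $s$, the long branch arrives at time $s+4$.

The two branches end in different tile types, so they may continue differently.

### 4.2 Block structure

Block $i$ consists of rows $32i,\dots,32i+31$. We describe the even blocks, numbering their rows from 0 to 31. The odd blocks are their mirror images under $x\mapsto3-x$.

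Three paths cross a block. The *near follower* enters at $(0,0)$, the *control* enters at $(1,0)$, and the *far follower* enters at $(3,0)$. They own the following columns.

| Rows | Near follower | Control | Far follower |
|---|---|---|---|
| 0–5 | 0 | 1, 2 | 3 |
| 6–27 | 0, 1 | 2 | 3 |
| 28–31 | 0 | 1, 2 | 3 |

In a non-halting block, the only locations requested by anyone other than their owner are the five gates $(1,1)$, $(1,16)$, $(1,19)$, $(1,22)$ and $(1,25)$.

**The far follower** follows $N^{32}$ to $(3,32)$.

**The near follower** does the following.

1. It follows $N^6(ENWN)^4EN$ to $(1,15)$, which takes 24 steps. Its tile at $(0,1)$ also requests a dead-end tile, the *probe*, at $(1,1)$.
2. For $y=15,18,21,24$, it forks at $(1,y)$ into $NN$ and $WNNE$. Either branch continues with $N$ to $(1,y+3)$.
3. From $(1,27)$, it follows $WN^5$ to $(0,32)$.

**The control**, in a state $q\ne h$, does the following.

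1. It forks at $(1,0)$ into $NN$ and $ENNW$. The short branch means "nonzero" and continues with $NENWNE$. The long branch means "zero" and continues with $NNNE$. Both routes reach $(2,5)$ in 8 steps. Let $(q',d)$ be the value of $\delta$ on $q$ and this outcome.
2. It follows $N^{23}$ to $(2,28)$. On the way, it requests dead-end tiles, called *bumps*, at the first $2d+2$ of the gates $(1,16),(1,19),(1,22),(1,25)$.
3. It follows $(WNEN)^2$ to $(2,32)$, where it is in state $q'$.

The locations $(0,32)$, $(2,32)$ and $(3,32)$ are the entries of the next, mirrored, block. There the two followers have exchanged roles.

We create one tile type for each tile of these paths, in each of the two orientations. The control's types are also indexed by its state and, after the fork, by the outcome. This gives $O(|Q|)$ types.

```
          nonzero    zero                  no bump     bump
 row 5     7  8      7  8
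 row 4     6  5      6  .
 row 3     3  4      5  .       row y+3       3          5
 row 2     2  3      4  3       row y+2    3  2       3  4
 row 1     1  2      P  2       row y+1    2  1       2  B
 row 0     0  1      0  1       row y      1  0       1  0
 column    1  2      1  2       column     0  1       0  1
```

*Figure 1. Arrival times, measured from the fork, in the control's test (left) and in a fork of the near follower (right). P is the probe and B is a bump.*

### 4.3 Seed structure and halting

The seed is one tile at $(0,-1)$, and it starts the paths $N$ and $SE$. The second path ends at $(1,-2)$ and starts the paths $NN$ and $SEENNN$. Thus the near follower enters block 0 at time 1, the control enters at time 4 in state $q_0$, and the far follower enters at time 8.

To stop the growth, add a state $h'$. In states $h$ and $h'$ the control performs its test as usual. It then places a single bump, at $(1,16)$, which requests one more tile at $(0,16)$. We call these two tiles the *wall*. From state $h$, the control completes its path and enters the next block in state $h'$. In state $h'$, its path ends at $(2,16)$.

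### 4.4 Correctness of the construction for Theorem 4

Say that a block is *entered with $(q,n,m)$ at time $a$* if the control enters it in state $q$ at time $a$, and the near and far followers enter it at times

$$a+4n-3\qquad\text{and}\qquad a+4m+4$$

respectively. Block 0 is entered with $(q_0,0,0)$ at time 4. Apart from the three exits, all requests made in a block aim at that block. We can therefore construct the schedule one block at a time.

**Lemma 6.** *Suppose that a block is entered with $(q,n,m)$ at time $a$, where $q\notin\{h,h'\}$. Then the schedule extends to this block, and the next block is entered with $(q',m,n+d)$ at time $a+39$, where $(q',d)$ is the transition of $M$ from $(q,n,m)$.*

*Proof.* Let $f=a+4n-3$. Only the gates and the ends of forks can be requested twice, and the ends of forks behave as in Section 4.1. It remains to examine the gates.

The probe is requested at $(1,1)$ for time $f+2=a+4n-1$. The control requests the same location for time $a+1$. If $n=0$, the probe arrives first and the control takes the long branch. If $n\ge1$, the control arrives first and takes the short branch. In both cases the test is correct and there is no tie. The control then reaches $(2,y)$ at time $a+y+3$ for $5\le y\le28$, and it reaches $(2,32)$ at time $a'=a+39$.

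Let $y\in\{15,18,21,24\}$. A bump at $(1,y+1)$, if there is one, is placed at time $a+y+5$. The near follower reaches the fork $(1,y)$ no earlier than

$$f+y+9\ \ge\ a+y+6.$$

So every bump is in place before the follower reaches its fork. The follower goes from $(1,y)$ to $(1,y+3)$ in 5 steps if there is a bump, and in 3 steps otherwise. It therefore reaches $(0,32)$ at time

$$f+24+12+2(2d+2)+6\;=\;a'+4(n+d)+4 .$$

The far follower reaches $(3,32)$ at time $a+4m+4+32=a'+4m-3$. Since the followers exchange roles, these are the required entry times. ∎

*Proof of Theorem 4.* By Lemma 6, block $i$ is entered with the $i$th configuration of $M$ at time $39i+4$, as long as $M$ has not halted earlier. If $M$ never halts, this gives an infinite schedule inside $B_4$.

Otherwise, some block is entered in state $h$, at a time $a$. Its wall is placed at $(1,16)$ and $(0,16)$ at times $a+20$ and $a+21$. The near follower reaches $(1,15)$ no earlier than $a+21$. Both branches of its fork are therefore blocked, and it stops.

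The control and the other follower enter the next block at the times computed in Lemma 6. The same argument shows that the second wall stops that follower, and the control stops too. This gives a finite schedule inside $B_4$. In either case the run is unique, so $\mathcal S_M$ is directed. ∎

## 5 Connection Between Three-Column Systems and One-Counter Automata

In this section we prove Theorem 5. Fix $\mathcal S=(T,\sigma,\tau)$ with its seed in $B_3$. All locations are taken in $B_3$.

### 5.1 A local description of runs

**Lemma 7.** *Let $\alpha$ be a partial map from $B_3$ to $T$, and let $t:B_3\to\mathbb N\cup\{\infty\}$ be finite exactly on $\operatorname{dom}\alpha$. These are the limit and the arrival times of a confined run if and only if the following hold.*

- *(R0) The map $\alpha$ extends $\sigma$, and $t(p)=0$ exactly on $\operatorname{dom}\sigma$.*
- *(R1) If $0<t(p)<\infty$, then $\alpha(p)$ fits at $p$ on the neighbors with time at most $t(p)-1$.*
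- *(R2) If $0<t(p)<\infty$, then no type fits at $p$ on the neighbors with time at most $t(p)-2$. If $t(p)=\infty$, then no type fits at $p$ on its occupied neighbors.*

*Proof.* A confined run satisfies (R0) and (R1) by definition. It satisfies (R2) because a location is filled one step after some type first fits there.

Conversely, let $\alpha_i$ be the restriction of $\alpha$ to the locations with $t\le i$. By (R1), each tile with time $i+1$ fits on $\alpha_i$. By (R2), and because strengths are nonnegative, nothing fits on $\alpha_i$ at a location with a later time. So $(\alpha_i)$ is a confined run. ∎

Conditions (R1) and (R2) at the locations of a row can be read from its letter. A letter is *legal* if they hold at all three locations, regarded as locations outside the seed. Two letters are *compatible* if, written for consecutive rows, they agree on the contents and labels that they share.

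In a row with a legal letter, (R1) and (R2) together imply that every tile has a neighbor that arrives exactly one step earlier. We call such a neighbor a *trigger* of the tile.

Fix a Büchi automaton $\mathcal A$. A *symbol* is a pair $(\lambda,q)$, where $\lambda$ is a legal letter and $q$ is a state of $\mathcal A$. It is *accepting* if $q$ is. Let $G$ be the finite graph on the symbols with an arc $(\lambda,q)\to(\lambda',q')$ whenever $\lambda,\lambda'$ are compatible and $\mathcal A$ can move from $q$ to $q'$ on reading $\lambda$.

A path $a_0a_1\cdots$ in $G$ describes rows $0,1,\dots$ of a band. A *timing* of the path gives an integer $t(x,y)$ to each occupied location of these rows, so that every edge within these rows has its recorded label. A row is *interior* if it is neither the first nor the last. Every tile in an interior row has a trigger within the path. We write $\mu(y)$ for the least time in row $y$, with $\mu(y)=\infty$ if the row is empty.

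A *ray* is an infinite path of $G$ that visits accepting symbols infinitely often, together with a timing that is bounded below. Let $X_a$ be the set of $\mathbf u=(u_0,u_1,u_2)\in\mathbb Z^3$ for which some ray starts at the symbol $a$ and has $t(x,0)=u_x$ at the occupied locations of row 0. Here and below, coordinates that belong to empty locations are unconstrained. The main step is the following.

**Proposition 8.** *For every symbol $a$, one can compute a Presburger formula defining $X_a$.*

### 5.2 Tight and loose rows

A symbol, or its row, is *loose* if all three locations are occupied and both horizontal labels belong to $\{-2,2\}$. Otherwise it is *tight*.

**Lemma 9.** *In a ray, $\mu(y+1)\ge\mu(y)+1$ for all $y\ge0$.*

*Proof.* We may assume that row $y+1$ is nonempty. Take an earliest tile among all rows above row $y$. One exists because the times are integers bounded below. Its trigger is earlier still, so it lies in row $y$. ∎

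**Lemma 10.** *Consider a timed path $a_0\cdots a_\ell$ whose interior rows are loose. For each column $x$ there is an $s_x\in\{0,\dots,\ell-1\}$ such that*

$$t(x,y)=t(x,y-1)+1\quad(1\le y\le s_x),\qquad t(x,y)=t(x,y+1)+1\quad(s_x<y<\ell),$$

*and all locations in these equations are occupied. In a ray whose rows above some row $y_0$ are all loose, the first equation holds for all $x$ and all $y>y_0$.*

*Proof.* A tile in a loose interior row has no horizontal trigger, so it is triggered from below or from above. If $(x,y)$ is triggered from above, then $(x,y+1)$ is earlier than $(x,y)$. If row $y+1$ is interior, $(x,y+1)$ must therefore be triggered from above too. Let $s_x+1$ be the first interior row in which column $x$ is triggered from above, or let $s_x=\ell-1$ if there is none.

In the ray, a tile above row $y_0$ that is triggered from above would start an infinite decreasing sequence of times, which is impossible. ∎

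**Lemma 11.** *For each tight symbol $a$ one can compute $\boldsymbol\varepsilon^a\in\{0,1\}^3$ and $\boldsymbol\kappa^a\in\{-1,0,1\}^3$ with the following property. In every timing, the times of the occupied locations of a row with symbol $a$ agree, up to a common shift, with*

$$\mathbf u^a(c)=c\,\boldsymbol\varepsilon^a+\boldsymbol\kappa^a$$

*for some integer $c$.*

*Proof.* If some location is empty, then at most two are occupied. Take $\boldsymbol\kappa^a=0$, and let $\boldsymbol\varepsilon^a$ indicate one occupied location, or be zero if there is none. If the row is full, then some horizontal label is exact. If, say, $t(0,y)-t(1,y)=\kappa\in\{-1,0,1\}$, take $\mathbf u^a(c)=(\kappa,0,c)$. The other case is symmetric. ∎

### 5.3 Crossing a stretch of loose rows

A *difference formula* is a Boolean combination of atoms $Y-Y'\le k$ and $Y-Y'\equiv k\pmod m$, where $Y,Y'$ are integer variables and $k,m$ are constants. We need the following standard case of quantifier elimination.

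**Lemma 12.** *If $\varphi(Z,Y_1,\dots,Y_n)$ is a difference formula with $n\ge1$, one can compute a difference formula equivalent to $\exists Z\,\varphi$.*

*Proof.* Let $K$ bound the absolute values of the constants $k$, and let $m$ be a common multiple of the moduli. If $Z$ is farther than $K+m+1$ from every $Y_i$, then moving it by $m$ toward the nearest $Y_i$ changes the truth of no atom. So if there is a witness, there is one of the form $Y_i+j$ with $|j|\le K+m+1$. Take the disjunction of these substitutions. ∎

A *segment* is a timed path $a_0\cdots a_\ell$, with $\ell\ge1$, whose interior rows are loose and which satisfies $\mu(\ell)\ge\mu(0)+\ell$. It is *accepting* if one of $a_1,\dots,a_\ell$ is.

For symbols $a,b$, let $R_{ab}$ be the set of pairs $(\mathbf u,\mathbf v)\in\mathbb Z^3\times\mathbb Z^3$ for which there are a segment from $a$ to $b$ and an integer $D$ such that

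$$t(x,0)=u_x\qquad\text{and}\qquad t(x,\ell)=v_x+D$$

at the occupied locations of the two end rows. Define $R^*_{ab}$ in the same way from accepting segments. Both relations are invariant under shifting $\mathbf u$ and $\mathbf v$ independently.

**Lemma 13.** *One can compute difference formulas in nine variables $P_{ij}$, $0\le i,j\le2$, that define $R_{ab}$ and $R^*_{ab}$ under the substitution $P_{ij}=v_i-u_j$.*

*Proof.* **The times in a segment.** Take a segment witnessing $(\mathbf u,\mathbf v)\in R_{ab}$, and take $s_x$ from Lemma 10. Give an occupied location $(x,y)$ the *status* rising if $y\le s_x$, and the status falling otherwise. Put $z(y)=2y-\ell-D$. Then

$$t(x,y)-y=\begin{cases}u_x&\text{if }(x,y)\text{ is rising},\\ v_x-z(y)&\text{if }(x,y)\text{ is falling}.\end{cases}\tag{1}$$

Mark the rows $0,1,\ell-1,\ell$ and the rows $s_x,s_x+1$ for each $x$. This gives at most ten marked rows $0=y_0<\dots<y_k=\ell$.

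Suppose that $y_{r+1}>y_r+1$. Then all rows from $y_r$ to $y_{r+1}$ are loose, and each column has constant status on them. The upward labels between these rows are $+1$ in rising columns and $-1$ in falling columns. By (1), each horizontal difference is an affine function of $y$ on these rows, with slope $0$ or $\pm2$. It avoids $\{-1,0,1\}$, so it cannot change sign. Hence all these rows have the same horizontal labels.

**Skeletons.** We now record the marked rows and forget the distances between them. A *skeleton* consists of:

- a list $a=b_0,b_1,\dots,b_k=b$ of between two and ten symbols, in which $b_1,\dots,b_{k-1}$ are loose;
- a status for each occupied location of these rows, rising in $b_0$ and falling in $b_k$;
- a set of indices $r<k$, called *gaps*.

If $r$ is not a gap, we require an arc $b_r\to b_{r+1}$ and put $N_r=\{1\}$.

If $r$ is a gap, we require $b_r$ and $b_{r+1}$ to be loose, with the same statuses and the same horizontal labels. Consider the paths from $b_r$ to $b_{r+1}$ whose rows are all loose with these horizontal labels, and whose upward labels between rows are $+1$ in rising columns and $-1$ in falling columns. Let $N_r$ be the set of their positive lengths. It is the set of lengths of a regular language, so it is effectively ultimately periodic.

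There are finitely many skeletons. Given one of them and integers $z_0,\dots,z_k$, let $\theta(x,r)$ be $u_x$ at a rising location of $b_r$ and $v_x-z_r$ at a falling one. We claim that $(\mathbf u,\mathbf v)\in R_{ab}$ if and only if, for some skeleton, there are integers $z_0,\dots,z_k$ satisfying the following.

1. For every $r<k$, we have $z_{r+1}-z_r\in2N_r$.
2. Every horizontal edge of $b_r$ has the label given by $\theta(x+1,r)-\theta(x,r)$. If $r$ is not a gap, every upward edge from $b_r$ to $b_{r+1}$ has the label given by $\theta(x,r+1)+1-\theta(x,r)$.
3. For every occupied column $i$ of $b$, there is an occupied column $j$ of $a$ with $v_i-z_k\ge u_j$.

For necessity, take the skeleton of the marked rows and put $z_r=z(y_r)$. Condition 3 restates $\mu(\ell)\ge\mu(0)+\ell$.

For sufficiency, put $y_r=(z_r-z_0)/2$, $\ell=y_k$ and $D=-z_0-\ell$, so that $z(y_r)=z_r$. Fill each gap with a path of the length provided by condition 1. Extend the statuses across the gaps, and define the times by (1).

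The edges in condition 2 then have the right labels, and so do the vertical edges in the gaps. A horizontal difference in a gap is affine in $y$. It is at least 2 at both ends or at most $-2$ at both ends, so it has the right label throughout. The end rows have times $\mathbf u$ and $\mathbf v+D$, and condition 3 makes the timed path a segment. This proves the claim.

**Eliminating the lengths.** Condition 1 is a difference formula in the $z_r$. Conditions 2 and 3 compare constants with quantities of three kinds.

- Two rising locations give $u_i-u_j=P_{0j}-P_{0i}$.
- Two falling locations give $v_i-v_j=P_{i0}-P_{j0}$, plus a constant. This uses the fact that $z_{r+1}-z_r=2$ when $r$ is not a gap.
- A rising and a falling location give $\pm(v_i-z_r-u_j)=\pm(P_{ij}-z_r)$.

The three conditions thus form a difference formula in the $P_{ij}$ and the $z_r$. Eliminate the $z_r$ by Lemma 12, and take the disjunction over all skeletons.

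For $R^*_{ab}$, also require one of two things. Either one of $b_1,\dots,b_k$ is accepting, or one designated gap uses only paths with an accepting interior symbol. The set $N_r$ of that gap is still effectively ultimately periodic, and the proof is otherwise unchanged. ∎

### 5.4 One counter suffices

For tight symbols $a,b$, write $\rho_{ab}(c,c')$ if $(\mathbf u^a(c),\mathbf u^b(c'))\in R_{ab}$. Define $\rho^*_{ab}$ from $R^*_{ab}$ in the same way. Under this substitution,

$$P_{ij}-P_{i'j'}=(\varepsilon^b_i-\varepsilon^b_{i'})\,c'-(\varepsilon^a_j-\varepsilon^a_{j'})\,c+\text{constant},$$

and both coefficients lie in $\{-1,0,1\}$. By Lemma 13, the relations $\rho_{ab}$ and $\rho^*_{ab}$ are therefore Boolean combinations of bounds and congruences on

$$c,\qquad c',\qquad c+c',\qquad c-c'.\tag{2}$$

Let $W_a$ be the set of integers $c$ for which there is an infinite sequence $(a,c)=(a_0,c_0),(a_1,c_1),\dots$ of tight symbols and integers such that $\rho_{a_ia_{i+1}}(c_i,c_{i+1})$ holds for all $i$, and $\rho^*_{a_ia_{i+1}}(c_i,c_{i+1})$ holds for infinitely many $i$.

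**Lemma 14.** *One can compute a Presburger formula defining $W_a$.*

*Proof.* Let $K$ bound the absolute values of the constants in all these relations, and let $m$ be a common multiple of their moduli. We represent $(a,c)$ in a one-counter automaton. The counter holds $n=|c|$, and the control state holds $a$, a sign for $c$, and $n\bmod m$. The automaton simulates one move as follows.

1. It guesses the next tight symbol $b$, a sign for $c'$, and one of the relations $\rho_{ab}$ and $\rho^*_{ab}$.
2. It reads $\min(n,K+1)$, using boundedly many decrements and zero tests, and then restores the counter.
3. It performs any number of increments, or any number of decrements, reaching a value $n'$. It updates the residue, and it remembers $n'-n$ clipped to $[-K-1,K+1]$.
4. It reads $\min(n',K+1)$. It completes the move only if the chosen relation holds for the pair $(c,c')$ with these signs and with absolute values $n,n'$.

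The last test needs only the remembered information. The signs and residues decide every congruence. Once the signs are fixed, each quantity in (2) is, up to sign, one of $n$, $n'$, $n+n'$ and $n'-n$. The clipped values decide every comparison of these with a constant of absolute value at most $K$.

Let the automaton visit an accepting state exactly when it completes a $\rho^*$ move. Then $c\in W_a$ if and only if a configuration representing $(a,c)$ has a computation with infinitely many such visits. The lemma follows from the theorem of [4] stated in Section 2.3. ∎

*Proof of Proposition 8.* We show that $\mathbf u\in X_a$ if and only if one of the following holds.

- **(A)** The symbol $a$ is loose and $\mathbf u$ agrees with its horizontal labels. Moreover, $G$ has an infinite path from $a$ with infinitely many accepting symbols, in which all rows are loose with these horizontal labels and all upward labels between rows are $+1$.
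- **(B)** There are a tight symbol $b$ and an integer $c\in W_b$ such that $(\mathbf u,\mathbf u^b(c))\in R_{ab}$.

The existence of the path in (A) is a Büchi emptiness test on a finite graph. Condition (B) is a Presburger condition by Lemmas 13 and 14. So this equivalence proves the proposition.

Take a ray witnessing $\mathbf u\in X_a$. If it has infinitely many tight rows, cut it at all of them. The pieces are segments by Lemma 9, and infinitely many of them are accepting. Lemma 11 then gives (B).

Otherwise, let $y_0$ be the last tight row, or $0$ if there is none. By Lemma 10, we have $t(x,y)=t(x,y-1)+1$ for all $x$ and all $y>y_0$. So row $y_0$ is full and has the same horizontal differences as row $y_0+1$, which makes it loose. Hence there is no tight row at all, and (A) holds.

Conversely, under (A) the timing $t(x,y)=u_x+y$ gives a ray. Under (B) we have an infinite sequence of segments, infinitely many of them accepting. Each ends with the symbol that begins the next, and with the same times up to a shift. Shift them successively and join them.

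At the junctions, $\mu$ is nondecreasing by the definition of a segment. By Lemma 10, every interior tile of a segment is later than some tile in one of its end rows. All times are therefore at least $\mu(0)$, and we have a ray. ∎

### 5.5 Proof of Theorem 5

Choose $H\ge1$ such that the seed lies strictly between rows $-H$ and $H$. Compute the sets $X^+_a$ of Proposition 8 for $\mathcal A^+$. Compute the sets $X^-_a$ for $\mathcal A^-$ in the same way, with the vertical direction reversed. We claim that the desired confined run exists if and only if the following data exist.

1. Compatible letters $\lambda_{-H},\dots,\lambda_H$, and natural-number times for the occupied locations of these rows that agree with the labels. These must satisfy (R0) in these rows, and (R1) and (R2) at their locations outside the seed.
2. A state $q^+$ that $\mathcal A^+$ can reach by reading $\lambda_0\cdots\lambda_{H-1}$, such that the times of row $H$ belong to $X^+_{(\lambda_H,q^+)}$.
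3. A state $q^-$ that $\mathcal A^-$ can reach by reading $\lambda_0\cdots\lambda_{-H+1}$, such that the times of row $-H$ belong to $X^-_{(\lambda_{-H},q^-)}$.

A confined run with accepted words supplies these data, by Lemma 7. Conversely, attach the two rays to the middle rows. The times in rows $\pm H$ are positive, so all times in the rays are positive by Lemma 9. Thus (R0) holds everywhere, and (R1) and (R2) hold in the rays because their letters are legal. Lemma 7 gives a confined run, and both of its words are accepted.

There are finitely many choices of letters and states. For each choice, the existence of the times is a Presburger sentence, which can be decided. ∎

**Remark.** The counter cannot be replaced by finite memory, even in two columns at temperature 1. Let a seed at $(0,0)$ start one path north and one path south. Let each path be free to turn into column 1 at any moment and run back in the opposite direction.

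If the turns occur in rows $m\ge1$ and $-n\le-1$, the returning paths request $(1,y)$ for times $2m+1-y$ and $2n+1+y$. They meet in row $m-n$. So the descending path in column 1 has $n$ or $n+1$ tiles, where $n$ is the number of rows below the seed. By the pumping lemma, the finite terminal assemblies, read row by row from the bottom, do not form a regular language.

## 6 The Exact Threshold

*Proof of Theorem 1.* Let $w\le3$, and assume that the seed lies in $B_w$, since otherwise the answer is no. Call a tile in column 0 or 2 *exposed* if its glue facing out of $B_3$ has strength at least $\tau$ and matches the opposite side of some tile type.

A location outside $B_3$ has at most one neighbor in $B_3$. So runs and confined runs coincide until an exposed tile appears, and one step later the run leaves $B_3$. Hence the system is $w$-narrow if and only if no confined run contains an exposed tile or a tile outside $B_w$. Theorem 5 decides this, with one query for the upper word and one for the lower word.

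Now let $w\ge4$. Let $\mathcal S'_M$ be $\mathcal S_M$ with each wall extended by a third tile in the same direction. Nothing competes for that location, so $\mathcal S'_M$ is still directed and singly seeded. If $M$ does not halt, no wall is built and the assembly stays in $B_4$. If $M$ halts, walls are built in two consecutive blocks, and the wall in the even block reaches column $-1$.

So $\mathcal S'_M$ is $w$-narrow if and only if $M$ does not halt. Multiplying all strengths by $\tau$ gives the same behavior at temperature $\tau$. ∎

*Proof of Corollary 2.* For $w\le3$, runs and confined runs are the same. A terminal assembly is finite if and only if its upper and lower words each have finitely many nonempty rows. This condition and its negation can be tested with Theorem 5.

The system fails to be directed if and only if, in some run, there is an occupied location at which two different types fit on the earlier neighbors. Indeed, such a choice gives two different limits, and without such a choice the run is unique. This condition can be read from a single letter, so Theorem 5 applies again.

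For $w\ge4$, both finiteness questions are undecidable by Theorem 4. For directedness, add to $\mathcal S_M$ a second type for the last tile of each wall, differing only by an extra glue that matches nothing. The resulting system is 4-narrow, and it is directed if and only if $M$ does not halt. As before, the strengths can be multiplied by $\tau$. ∎

*Proof of Corollary 3.* Fix a machine $M$ whose halting from $(q_0,n,0)$ is undecidable. For $n\ge1$, let $M_n$ start from zero counters, pass through $2n$ new *loading* states that alternately increment and idle, and then continue as $M$ from $(q_0,n,0)$.

Take the assembly of $\mathcal S'_{M_n}$ at the moment when the control enters block $2n$. By then, every request made by a tile whose name mentions a loading state has been granted or has failed. So no glue that mentions a loading state faces an empty location, and none will do so later.

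In this assembly and in the tile set, rename all loading states to one new symbol. Call the resulting assembly $\sigma_n$. It is computable from $n$, and it is still 1-stable. The renamed tile types, over all $n$, form a finite set $U$.

No type whose input mentions the new symbol can attach during growth from $\sigma_n$. A synchronous step depends only on the current assembly, so $(U,\sigma_n,1)$ continues exactly as $\mathcal S'_{M_n}$ does. It is therefore 4-narrow if and only if $M$ does not halt from $(q_0,n,0)$. ∎
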